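\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\oH}{\bar{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\tei}{\,|\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{punkt}[theorem]{$\!\!$}
\newenvironment{remarknn}{\medskip\noindent{\bf Remark}}{\medskip}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hfill$\Box$\medskip}
\newenvironment{proofof}{\noindent{\bf Proof of}}{\mbox{}\hfill$\Box$\medskip}
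\begin{document}
\begin{center}
{\Large\bf A dynamical Lefschetz trace formula for Anosov diffeomorphisms with a smooth unstable foliation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The idea that the closed orbits of a hyperbolic flow should be counted by traces on the cohomology of an invariant foliation goes back to Guillemin \cite{G} and Patterson \cite{P}. In \cite{DD} Deitmar and Deninger isolated the following problem in discrete time. Suppose that $f$ is an Anosov diffeomorphism of a closed manifold $X$ and that its unstable foliation $\Fh^u$ is smooth, i.e.\ $C^\infty$. Define traces on the leafwise cohomology groups such that
\begin{equation}\label{e1}
\sum_p(-1)^p\,\Tr(f^*\tei H^p_{\Fh^u}(X))=\sum_{f(x)=x}\frac{\sgn\det(1-T_xf\tei T^u_x)}{|\det(1-T_xf\tei T^s_x)|}\;.
\end{equation}
Here $T^s_x$ and $T^u_x$ are the stable and unstable subspaces of $T_xX$. They solved the problem for hyperbolic automorphisms of nilmanifolds, with the cohomology replaced by its maximal Hausdorff quotient. This quotient is then finite dimensional, and they conjectured that it is so whenever both invariant foliations are smooth.

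One might try to reduce (\ref{e1}) to the algebraic case by rigidity. Flaminio and Katok \cite{FK} conjectured that an Anosov diffeomorphism with two smooth foliations is smoothly conjugate to an automorphism of an infranilmanifold. For foliations of codimension one such rigidity is available, see Ghys \cite{Gh} and Gu \cite{Gu}. In general it is open, even on tori.

Another approach is through transfer operators. For smooth hyperbolic maps, sums like the right hand side of (\ref{e1}) for $f^j$ have asymptotic expansions in Ruelle resonances as $j\to\infty$, see \cite{LT}, \cite{BT}. Exact formulas have needed more regularity. Ruelle \cite{R} assumed analytic maps with analytic foliations. J\'ez\'equel \cite{J} proved exact formulas for Gevrey maps and constructed smooth weighted hyperbolic systems for which they fail. On the cohomological side the closest result is due to Tsujii \cite{T}. For arbitrary Anosov flows he realizes the zeros and poles of the zeta function in a half plane on the reduced cohomology of Hilbert space completions of a leafwise complex. These spaces differ from the usual leafwise cohomology, and the result determines the divisor of the zeta function but not a trace formula. For relations between resonances and ordinary de Rham cohomology see \cite{FGL}, \cite{Ga}.

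In this note we prove (\ref{e1}) for {\it every} Anosov diffeomorphism with a smooth unstable foliation. Nothing is assumed about the manifold, the stable foliation, transitivity or invariant volumes, and we use the unreduced cohomology. Let $q=\dim T^s_x$ and let $H^p_\lambda$ be the generalized $\lambda$-eigenspace of $f^*$ on $H^p_{\Fh^u}(X)$, with complex coefficients. We show:
\begin{enumerate}
\item[a)] The space $H^p_{\Fh^u}(X)$ is Hausdorff and is the topological product of the $H^p_\lambda$.
\item[b)] Each $H^p_\lambda$ is finite dimensional, and $\sum_{|\lambda|\ge e^{-t}}\dim H^p_\lambda=O(t^q)$ as $t\to\infty$.
\item[c)] Formula (\ref{e1}) holds with the absolutely convergent trace $\sum_\lambda\lambda\dim H^p_\lambda$.
\end{enumerate}
The reason for an exact formula is a regularity theorem, proved in \S\,3: a smooth unstable foliation automatically has an $f$-invariant transversal real analytic structure. In \S\,4 we use it to compare $f^*$ with a trace class operator of Ruelle's type. In \S\,5 we play the decay of this operator against the boundedness of $(f^{-1})^*$ in each $C^k$-norm to obtain a). The trace formula follows in \S\,6. The proofs use only that $f$ contracts the directions transversal to the foliation, and we give them in that generality.

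We do not settle the finite dimensionality conjecture of \cite{DD}, and the trace formula does not depend on it. We prove the weaker statement that the cohomology becomes finite dimensional if the closure of the exact forms is taken in the $C^k$-topology, for any fixed $k$.

\section{Background on leafwise cohomology}

Let $X$ be a closed Riemannian manifold of dimension $n$ with a smooth foliation $\Fh$ of codimension $q\ge1$ and normal bundle $N=TX/T\Fh$. We write $\Omega^\bullet_\Fh$ for the Fr\'echet complex of smooth complex valued forms along the leaves. Its cohomology, with the quotient topology, is $H^\bullet_\Fh(X)$, and $\oH^\bullet_\Fh(X)$ is the maximal Hausdorff quotient. All differentials are denoted by $d$ and all $C^k$-norms by $\|\cdot\|_k$.

\begin{defn}
A diffeomorphism $f$ of $X$ preserving $\Fh$ is called transversally contracting if, for some smooth metric on $N$, the map induced by $Tf$ on $N$ has norm at most $\theta<1$ everywhere.
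\end{defn}

An Anosov diffeomorphism with smooth $\Fh=\Fh^u$ has this property. Indeed $N$ is isomorphic to the stable bundle, and one takes the metric $\sum_{j<j_0}|Tf^jv|^2$ with $j_0$ large. From now on $f$ is transversally contracting. We put $\theta_1=(1+\theta)/2$ and $\theta_2=(1+\theta_1)/2$.

\begin{punkt}\label{charts}\rm
By an atlas we mean a finite family of submersions $z_a:U_a\to\R^q$ defining $\Fh$, where the $U_a$ cover $X$. It is called {\it analytic for $f$} if locally every $z_b$ and every $z_b\circ f$ is a real analytic function of $z_a$.

Fix an atlas. For each $x$ choose a chart containing a ball of fixed radius about $x$. Compose it with an affine isomorphism $\R^q\to N_x$ to get a submersion $\kappa_x$ such that $\kappa_x(x)=0$ and $T_x\kappa_x$ is the natural projection. Its fibres near $x$ are called plaques. If $y$ is close to $x$, resp.\ to $f(x)$, then near $x$ we have
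\[
\kappa_y=g_{yx}\circ\kappa_x\qquad\mbox{resp.}\qquad\kappa_y\circ f=f_{yx}\circ\kappa_x\;.
\]
Here $g_{yx}$ and $f_{yx}$ embed a ball of fixed radius in $N_x$ into $N_y$. On balls of fixed radius they satisfy $g_{zy}g_{yx}=g_{zx}$, $g_{zy}f_{yx}=f_{zx}$ and $f_{zy}g_{yx}=f_{zx}$. By compactness their derivatives are uniformly bounded, and
\begin{equation}\label{est}
\begin{aligned}
|g_{yx}(0)|&\le C\,\dist(x,y), & \|Dg_{yx}(\xi)\|&\le1+C(|\xi|+\dist(x,y)),\\
|f_{yx}(0)|&\le C\,\dist(fx,y), & \|Df_{yx}(\xi)\|&\le\theta+C(|\xi|+\dist(fx,y)).
\end{aligned}
\end{equation}
If the atlas is analytic for $f$, these maps extend holomorphically to balls of fixed radius in $N_x\otimes\C$, and (\ref{est}) remains valid there.

We will use a small radius $r$ and a mesh $\delta\le r^2$. In estimates of lengths such as $C\delta$ or $O(r^2)$, the constants are independent of $r$ and $\delta$.
\end{punkt}

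\begin{punkt}\label{nerve}\rm
Choose a finite open cover $(U_v)$ of $X$ by sets of diameter less than $\delta$, no $n+2$ of which meet. Choose points $x_v\in U_v$ and a subordinate smooth partition of unity $(\rho_v)$. Embed $X$ in a Euclidean space and let $\mathrm{pr}$ be a tubular retraction onto $X$. Nearby points $y_0,\dots,y_p$ span the smooth simplex $[y_0,\dots,y_p]:t\mapsto\mathrm{pr}(\sum t_iy_i)$.

For a simplex $\sigma=(v_0<\dots<v_p)$ of the nerve we also write $\sigma$ for $[x_{v_0},\dots,x_{v_p}]$. We put $x_\sigma=x_{v_0}$ and $U_\sigma=\bigcap U_{v_i}$, and define incidence numbers by $\partial\sigma=\sum_\tau[\sigma:\tau]\tau$. The Whitney form
\[
\omega_\sigma=\sum_{s\in S_{p+1}}\sgn(s)\,\rho_{v_{s(0)}}\,d\rho_{v_{s(1)}}\wedge\dots\wedge d\rho_{v_{s(p)}}
\]
is supported in $U_\sigma$. We have $\sum_v\omega_v=1$ and $d\omega_\tau=\sum_\sigma[\sigma:\tau]\omega_\sigma$. For an ordinary form $\alpha$ on $X$ set
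\[
Q\alpha=\sum_\sigma\Big(\int_\sigma\alpha\Big)\omega_\sigma\;.
\]
Here and below, the integral of a form over a chain of the wrong dimension is zero.
\end{punkt}

The next two lemmas are local versions of classical facts, namely the de Rham theorem as in \cite{We}, \cite{Wh} and the Hopf trace formula. The second is proved by smoothing, in the manner of \cite{AB}.

\begin{lemma}\label{weil}
There is an operator $h$ of degree $-1$ with $Q-1=dh+hd$. It is built from pullbacks, integrations over simplices and products with fixed smooth forms, and $h\alpha(x)$ depends only on $\alpha$ within distance $C\delta$ of $x$.
\end{lemma}

\begin{proof}
For $\sigma$ as above, pull $\alpha$ back by $(t,x)\mapsto[x,x_{v_0},\dots,x_{v_p}](t)$ and integrate over $t\in\Delta^{p+1}$. This gives a form $K_\sigma\alpha$ on $U_\sigma$. By Stokes' formula,
\[
K_\sigma d\alpha+(-1)^pdK_\sigma\alpha=\int_\sigma\alpha-\sum_\tau[\sigma:\tau]K_\tau\alpha\;,
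\]
where for $p=0$ the last sum means $\alpha$. Put $h=\sum_\sigma\omega_\sigma\wedge K_\sigma$. In $dh\alpha+hd\alpha$ the terms $d\omega_\tau\wedge K_\tau\alpha$ cancel against the terms $[\sigma:\tau]\,\omega_\sigma\wedge K_\tau\alpha$, and $Q\alpha-\alpha$ remains.
\end{proof}

For simplices $\sigma,\tau$ of equal dimension we put
\[
w_{\sigma\tau}=\int_\sigma f^*\omega_\tau\;.
\]
This vanishes unless $\dist(fx_\sigma,x_\tau)\le C\delta$.

\begin{lemma}\label{index}
Assume that $\det(1-T_xf)\ne0$ at all fixed points, and let $\delta$ be small. Then every $\sigma$ with $w_{\sigma\sigma}\neq0$ lies within distance $C\delta$ of a unique fixed point $x$, and
\[
\sum_{\sigma\ \mathrm{near}\ x}(-1)^{\dim\sigma}w_{\sigma\sigma}=\sgn\det(1-T_xf)\;.
\]
\end{lemma}

\begin{proof}
The fixed points are finite in number. Near them $\dist(fy,y)$ is comparable to the distance from $y$ to the fixed point set, and elsewhere it is bounded below. This gives the first claim.

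Take coordinates about $x$. Let $\chi$ be a cutoff function, independent of $\delta$, which equals $1$ near $x$ and is supported in a small ball on which $z\mapsto z-f(z)$ is an embedding. Let $S_t$ be convolution of coefficients with a standard mollifier $\varphi_t$. It commutes with $d$. For an operator on forms with a compactly supported smooth kernel, let $\Str$ denote the alternating sum of its traces. With $B=f^*hS_t$ we have
\[
\chi f^*(Q-1)S_t=d(\chi B)+(\chi B)d-d\chi\wedge B\;.
\]
The first two terms together have supertrace zero. On the support of $d\chi$ the distance from $z$ to $f(z)$ is bounded below. Hence for small $\delta$ and $t$ the kernel of $d\chi\wedge B$ vanishes on the diagonal. It follows that
\[
\Str(\chi f^*QS_t)=\Str(\chi f^*S_t)=\int\chi(z)\,\varphi_t(f(z)-z)\det(1-Df(z))\,dz\;.
\]
For small $t$ the integral is $\sgn\det(1-T_xf)$, by a change of variables. The left hand side equals $\sum_\sigma(-1)^{\dim\sigma}\int_\sigma S_t(\chi f^*\omega_\sigma)$, which tends to the sum in the lemma as $t\to0$.
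\end{proof}

\section{Contracted foliations are transversally analytic}

In this section we prove the following result.

\begin{theorem}\label{analytic}
If $f$ is transversally contracting, then $\Fh$ has an atlas which is analytic for $f$.
\end{theorem}

We need Sternberg's theorem \cite{S}: a smooth germ of a diffeomorphism of $(\R^q,0)$ whose derivative has all eigenvalues inside the unit circle is smoothly conjugate to a polynomial map. Normal forms along contracted directions are a familiar source of invariant structures, cf.\ \cite{Gh}. What has to be shown here is that the holonomy is analytic in such coordinates.

\medskip
\begin{proof}
{\it Step 1: the charts.} Start with any atlas and a small $r$. Let $V\subset X$ be a finite $\delta$-dense set. For each $v\in V$ choose $v'\in V$ with $\dist(fv,v')\le\delta$. Let $D_v$ be the closed ball of radius $2r$ in $N_v$. By (\ref{est}) the map $f_v=f_{v'v}$ is a $\theta_1$-Lipschitz embedding of $D_v$ into the interior of $D_{v'}$. We construct smooth embeddings $\psi_v:D_v\to\R^q$ and polynomial maps $R_v$ with
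\begin{equation}\label{poly}
\psi_{v'}\circ f_v=R_v\circ\psi_v\;.
\end{equation}

Choose one point $v$ in each cycle of the self-map $v\mapsto v'$ of $V$. The composition $F$ of the maps $f_w$ around this cycle is a contraction of $D_v$. By Sternberg's theorem there is a chart $\psi$ on a ball about its fixed point with $\psi F=R_v\psi$, where $R_v$ is a polynomial map. Put $\psi_v=\psi F^j$, with $j$ so large that this is defined on $D_v$. Every other $w\in V$ reaches one of the chosen points under iteration, so we may define recursively $\psi_w=\psi_{w'}f_w$ and $R_w=\mathrm{id}$. Then (\ref{poly}) holds at all points of $V$.

\smallskip
{\it Step 2: a functional equation.} Let $\Sh$ be the compact set of triples $(v,w,\xi)$ with $v,w\in V$, $\dist(v,w)\le3\delta$, $\xi\in N_v$ and $|\xi|\le r$. For such a triple we have $\dist(v',w')\le C\delta$. Hence there is a chain $v'=v_0,\dots,v_l=w'$ in $V$ with $\dist(v_{i-1},v_i)\le3\delta$, where $l$ depends only on the Lipschitz constant of $f$. Put $T_i=f_{v_iv}$. As germs at $\xi$ we have
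\begin{equation}\label{funct}
T_0=f_v\;,\qquad T_i=g_{v_iv_{i-1}}\circ T_{i-1}\;,\qquad g_{wv}=f_w^{-1}\circ T_l\;.
\end{equation}
By (\ref{est}), $|T_i\xi|\le r$ and $\|DT_i(\xi)\|\le\theta_1$. In particular the triples $(v_{i-1},v_i,T_{i-1}\xi)$ belong to $\Sh$ again.

\smallskip
{\it Step 3: majorants.} Let $G$ be a germ at $\xi\in D_v$ with values in $D_w$. Write $G^{(m)}$ for the $m$-linear map $\frac1{m!}D^m(\psi_wG\psi_v^{-1})$ at $\psi_v(\xi)$. We regard it as a map $N_v^m\to N_w$ by means of $D\psi_v(\xi)$ and $D\psi_w(G\xi)$, so that $G^{(1)}=DG(\xi)$. Fix an integer $M\ge2$ and put
\[
[G](t)=\sum_{m=2}^M\|G^{(m)}\|\,t^m\qquad(t\ge0)\;.
\]
Composition of Taylor series gives
\begin{equation}\label{maj}
[G_2G_1](t)\le\|DG_2\|\,[G_1](t)+[G_2]\big(\|DG_1\|\,t+[G_1](t)\big)\;.
\end{equation}
Let $a_m$ and $A(t)$ be the suprema over $\Sh$ of $\|g_{wv}^{(m)}\|$ and of $[g_{wv}](t)$. Since $\Fh$ is smooth, each $a_m$ is finite. Thus $A$ is continuous and nondecreasing, and $A(t)/t\to0$ as $t\to0$.

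The constants chosen in the rest of this step are independent of $M$. By (\ref{poly}), the maps $f_v$ and $f_w^{-1}$ are analytic in the charts $\psi$. So there are $t_0\le1$ and $C_0$ such that, at all the base points occurring in (\ref{funct}),
\[
\|Df_w^{-1}\|\le C_0\;,\qquad[f_v](t)\le C_0t^2\;,\qquad[f_w^{-1}](t)\le C_0t^2\qquad(t\le t_0)\;.
\]
Choose $\varepsilon>0$ and decrease $t_0$ so that $2^{l+1}(C_0t_0+\varepsilon)\le\theta_2-\theta_1$.

Suppose that $0<t\le t_0$ and $A(t)\le\varepsilon t$. Put $b=C_0t^2+A(\theta_2t)$, so that $2^{l+1}b\le(\theta_2-\theta_1)t$. We claim that $[T_i](t)\le(2^{i+1}-1)b$ for $i\le l$. This is clear for $i=0$. If it holds for $i-1$, then $\theta_1t+[T_{i-1}](t)\le\theta_2t$. Since $\|Dg_{v_iv_{i-1}}\|\le2$, inequality (\ref{maj}) gives
\[
[T_i](t)\le2[T_{i-1}](t)+A(\theta_2t)\le(2^{i+1}-1)b\;.
\]
Applying (\ref{maj}) to $f_w^{-1}T_l$ and taking the supremum over $\Sh$, we find
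\[
A(t)\le C_1\big(t^2+A(\theta_2t)\big)\;.
\]
Choose $k\ge2$ with $C_1\theta_2^k\le1/2$. Separating the terms of degree at most $k$ gives
\[
A(\theta_2t)\le(a_2+\dots+a_k)t^2+\theta_2^kA(t)\;.
\]
Hence $A(t)\le C_2t^2$, with $C_2=2C_1(1+a_2+\dots+a_k)$.

Now take $0<t_1\le t_0$ with $C_2t_1<\varepsilon$. We have just shown that $A(t)/t$ does not take the value $\varepsilon$ on $(0,t_1]$. It is continuous and tends to $0$ at $0$, so $A(t_1)<\varepsilon t_1$. As $M$ was arbitrary, $a_m\le\varepsilon t_1^{1-m}$ for all $m\ge2$. These bounds are uniform in $\xi$, and the maps $(D\psi_v)^{\pm1}$ are bounded. Therefore $\psi_wg_{wv}\psi_v^{-1}$ is real analytic on $\psi_v(\{|\xi|<r\})$ whenever $\dist(v,w)\le3\delta$.

\smallskip
{\it Step 4.} Put $z_v=\psi_v\kappa_v$. The restrictions of the $z_v$ to the open balls of radius $3\delta/2$ about $v$ form an atlas with analytic transition maps. Suppose that $x$ lies in the ball about $v$ and $f(x)$ in the ball about $w$. Joining $v'$ to $w$ by a chain of bounded length, we see that $z_w$ is an analytic function of $z_{v'}$ near $f(x)$. Moreover $z_{v'}f=R_vz_v$ near $x$. Thus the atlas is analytic for $f$.
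\end{proof}

\begin{cor}
If both foliations of an Anosov diffeomorphism $f$ are smooth, then $X$ has a real analytic structure, compatible with its smooth structure, in which $f$ and both foliations are analytic.
\end{cor}

\begin{proof}
Apply the theorem to $(f,\Fh^u)$ and to $(f^{-1},\Fh^s)$, and use pairs of charts from the two atlases as local coordinates.
\end{proof}

\section{A complex of transfer operators}

We now use \ref{charts} with an atlas which is analytic for $f$, together with the nerve from \ref{nerve}. An index $x_\sigma$ is abbreviated to $\sigma$. The radius $r$ is small, and $\delta\le r^2$ may be taken as small as we please. For $0\le p\le n$ put
\[
r_p=r\Big(1-\frac{p(1-\theta)}{4n}\Big)\;,\qquad\mbox{so that}\qquad r=r_0>\dots>r_n>\theta_1r\;.
\]
Let $D_\sigma\subset N_\sigma$ be the closed ball of radius $r_{\dim\sigma}$. By (\ref{est}) we have $g_{\tau\sigma}(D_\sigma)\subset D_\tau$ for every face $\tau$ of $\sigma$. Hence we obtain a complex
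\[
E^p=\bigoplus_{\dim\sigma=p}C^\infty(D_\sigma)\;,\qquad(dc)_\sigma=\sum_\tau[\sigma:\tau]\,c_\tau\circ g_{\tau\sigma}\;.
\]
Define $W:E^\bullet\to\Omega^\bullet_\Fh$ and $L:E^\bullet\to E^\bullet$ by
\[
Wc=\sum_\sigma(c_\sigma\circ\kappa_\sigma)\,\omega_\sigma|_{T\Fh}\;,\qquad(Lc)_\sigma=\sum_\tau w_{\sigma\tau}\,c_\tau\circ f_{\tau\sigma}\;.
\]
If $w_{\sigma\tau}\ne0$, then $f_{\tau\sigma}$ is $\theta_1$-Lipschitz and maps $D_\sigma$ into the ball of radius $\theta_1r$. So $L$ is well defined. The formula for $d\omega_\tau$ shows that $W$ is a map of complexes. Combined with Stokes' formula it shows the same for $L$. Note that the weights $w_{\sigma\tau}$ are constants, so that the non-analytic partition of unity does no harm.

\begin{prop}\label{homotopy}
There are a map of complexes $I:\Omega^\bullet_\Fh\to E^\bullet$ and operators $h_1,h_2$ of degree $-1$ such that
\[
WI-1=dh_1+h_1d\;,\qquad If^*W-L=dh_2+h_2d\;.
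\]
All of $I,W,L,h_1,h_2$ are bounded from $C^k$ to $C^k$ for every $k$.
\end{prop}

\begin{proof}
For $x$ near $x_\sigma$ and small $\xi\in N_\sigma$ there is a unique small vector $\nu\in T_x\Fh^\perp$ with $\kappa_\sigma(\exp_x\nu)=\xi$. It depends smoothly on $(x,\xi)$. It is determined by $x$ and the plaque $\{\kappa_\sigma=\xi\}$, independently of the chart. Put $\pi^t_\xi(x)=\exp_x(t\nu)$. Then $\pi^0_\xi$ is the identity and $\pi_\xi=\pi^1_\xi$ is a retraction onto this plaque. For a leafwise form $\alpha$ the pullback $\pi_\xi^*\alpha$ is an ordinary form near $x_\sigma$, and $d\pi^*_\xi\alpha=\pi_\xi^*d\alpha$. We set
\[
(I\alpha)_\sigma(\xi)=\int_\sigma\pi_\xi^*\alpha\;.
\]
By Stokes' formula $I$ is a map of complexes.

Near a given point of a plaque, let $\pi$ be the retraction onto that plaque. The restrictions of $\pi^*\alpha$ and $Q\pi^*\alpha$ to the plaque are $\alpha$ and $WI\alpha$. Define $h_1\alpha$ there as the restriction of $h\pi^*\alpha$. This makes sense because $h$ is local up to distance $C\delta$, and it depends smoothly on the plaque. The first identity is the restriction of lemma \ref{weil}.

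For the second identity put $\Phi_\xi(t,x)=f(\pi^t_\xi(x))$ on $[0,1]\times\sigma$, and define
\[
(h_2c)_\sigma(\xi)=\sum_\tau c_\tau(f_{\tau\sigma}\xi)\int_{[0,1]\times\sigma}\Phi_\xi^*\omega_\tau\;.
\]
We check that this is well defined. Suppose that $\xi\in D_\sigma$ and that $y=\pi^t_\xi(x)$ satisfies $f(y)\in U_\tau$ for some $(t,x)$. Then $\dist(fx_\sigma,x_\tau)\le Cr$, and
\[
\kappa_\sigma(y)=t\xi+O(r^2)\;,\qquad f_{\tau\sigma}(\kappa_\sigma y)=\kappa_\tau(fy)=O(\delta)\;.
\]
By (\ref{est}) it follows that $|f_{\tau\sigma}\xi|\le\theta r+O(r^2)\le\theta_1r$. So each integral is a smooth function of $\xi$, supported where $f_{\tau\sigma}\xi$ lies in a fixed compact subset of the interior of $D_\tau$.

Now we have
\[
(h_2dc)_\sigma(\xi)=\sum_\tau c_\tau(f_{\tau\sigma}\xi)\int_{[0,1]\times\sigma}d\,\Phi_\xi^*\omega_\tau\;.
\]
Apply Stokes' formula. The face $t=1$ contributes $If^*Wc$, because $f\pi_\xi$ maps into the plaque $\{\kappa_\tau=f_{\tau\sigma}\xi\}$. The face $t=0$ contributes $-Lc$, and $[0,1]\times\partial\sigma$ contributes $-dh_2c$. This proves the second identity.

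Each of the five operators is a finite sum of pullbacks by smooth maps, multiplied by smooth coefficients and integrated over compact parameter sets. This gives the bounds.
\end{proof}

With $h_3=Wh_2-h_1f^*W$ the two identities yield
\begin{equation}\label{h3}
f^*W-WL=dh_3+h_3d\;.
\end{equation}
Let $E^p_m=\bigoplus C^m(D_\sigma)$. If $w_{\sigma\sigma}\neq0$, let $\xi_\sigma$ be the fixed point of the contraction $f_{\sigma\sigma}$.

\begin{prop}\label{spectral}
For every $\lambda\in\C^*$ there is a continuous projector $P_\lambda$ of $E^\bullet$ which commutes with $d$ and $L$ and has the following properties.\\
a) Its image $E_\lambda^\bullet$ is finite dimensional. The operator $L-\lambda$ is nilpotent on $E^\bullet_\lambda$ and invertible on $\Ker P_\lambda$.\\
b) We have $\sum_{|\lambda|\ge e^{-t}}\dim E^p_\lambda\le C(1+t)^q$ for $t\ge0$.\\
c) We have
\[
\sum_\lambda\lambda\dim E^p_\lambda=\sum_{\dim\sigma=p,\ w_{\sigma\sigma}\ne0}\frac{w_{\sigma\sigma}}{\det(1-Df_{\sigma\sigma}(\xi_\sigma))}\;.
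\]
d) Let $\epsilon>0$ and $P^\epsilon=\sum_{|\lambda|>\epsilon}P_\lambda$. For all large $m$ this projector extends continuously to $E^p_m$, with the same image, and
\[
\|L^j(1-P^\epsilon)c\|_m\le C_{m,\epsilon}(2\epsilon)^j\|c\|_m\qquad(j\ge0)\;.
\]
\end{prop}

\begin{proof}
Let $\Bh^p$ be the sum over all $p$-simplices $\sigma$ of the spaces of square integrable holomorphic functions on the ball of radius $2r$ in $N_\sigma\otimes\C$. If $w_{\sigma\tau}\neq0$, then $f_{\tau\sigma}$ maps this ball holomorphically into the ball of radius $2\theta_1r$. Hence $L$ acts on $\Bh^p$. It factors boundedly through the restriction to the balls of radius $2\theta_2r$. This restriction is diagonal on monomials, with singular values $\theta_2^{|\alpha|+q}$ for $\alpha\in\N^q$. So the $j$-th singular value of $L$ is at most $C\exp(-cj^{1/q})$ for some $c>0$. By Weyl's inequality the eigenvalues satisfy a bound of the same form.

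If $\phi$ is a holomorphic map of a ball into a compact subset of itself, then the operator $u\mapsto u\circ\phi$ on this space has trace $\det(1-D\phi(\xi_0))^{-1}$, where $\xi_0$ is the fixed point of $\phi$; see \cite{R}, \cite{BJ}. With Lidskii's theorem we obtain b) and c) for the generalized eigenspaces of $L$ on $\Bh^p$.

We compare these with the eigenspaces on $E^p_m$, by the standard argument of \cite{BT}. Put $w=\max_\sigma\sum_\tau|w_{\sigma\tau}|$. The operator $L^j$ is a sum of compositions with $\theta_1^j$-Lipschitz maps, with total weight at most $w^j$ in each component. The chain rule gives
\[
\|L^jc\|_m\le(w\theta_1^m)^j\|c\|_m+C_{m,j}\|c\|_{m-1}\;.
\]
The inclusion $E^p_m\subset E^p_{m-1}$ is compact. By Hennion's theorem \cite{H}, such an inequality implies that the essential spectral radius of $L$ on $E^p_m$ is at most $w\theta_1^m$. So in the region $|z|>w\theta_1^m$ the resolvent is meromorphic, with spectral projectors of finite rank.

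Restriction embeds $\Bh^p$ continuously and densely in $E^p_m$. The two resolvents agree on $\Bh^p$ for large $|z|$, hence in the whole region. The spectral projectors therefore agree on $\Bh^p$. By density and finiteness of the rank they have the same images. Thus, for $m$ large, the projectors $P_\lambda$ on the spaces $E^p_m$ are compatible, and so are the inverses of $L-\lambda$ on their kernels. They commute with $d$, which is bounded on $E^\bullet_m$. Taking the intersection over $m$ gives a), b) and c). Finally, if $w\theta_1^m<\epsilon$, then $L$ has spectral radius at most $\epsilon$ on the kernel of $P^\epsilon$ in $E^p_m$. This gives d).
\end{proof}

\section{The structure of the leafwise cohomology}

For $\lambda\in\C^*$ let $H^p_\lambda\subset H^p_\Fh(X)$ be the union of the kernels of the powers of $f^*-\lambda$.

\begin{theorem}\label{structure}
Let $f$ be transversally contracting. Then:\\
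a) We have $\sum_{|\lambda|\ge e^{-t}}\dim H^p_\lambda\le C(1+t)^q$ for $t\ge0$.\\
b) The leafwise differential has closed image, so that $H^p_\Fh(X)=\oH^p_\Fh(X)$. The inclusions of the $H^p_\lambda$ extend to an isomorphism of Fr\'echet spaces
\[
\prod_\lambda H^p_\lambda\cong H^p_\Fh(X)\;.
\]
c) For every $k$, the quotient of the smooth closed leafwise $p$-forms by the $C^k$-closure of the exact ones has dimension at most $C(1+k)^q$.
\end{theorem}

The proof rests on the following lemma, in which we use the invertibility of $f$. Fix $\Lambda>\max(1,\sup\|Tf^{-1}\|)$ and put $\epsilon_k=\frac14\Lambda^{-k-n}$.

\begin{lemma}\label{key}
For every $k\ge1$ there is an integer $m(k)\ge k$ such that every closed leafwise form $\alpha$ of class $C^{m(k)}$ can be written as
\[
\alpha=WP^{\epsilon_k}I\alpha+d\beta\qquad\mbox{with $\beta$ of class $C^k$}\;.
\]
The first summand is smooth and closed.
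\end{lemma}

\begin{proof}
By the chain rule the operator $(f^*)^{-j}$ has norm at most $C_k\Lambda^{j(k+n)}$ on leafwise forms of class $C^k$. Choose $m\ge k$ as in \ref{spectral} d) for $\epsilon=\epsilon_k$. The identities of \S\,4 extend to class $C^m$ by continuity. Put $c=(1-P^{\epsilon})I\alpha$. Then $dc=0$ and $\|L^jc\|_m=O((2\epsilon)^j)$. By (\ref{h3}),
\[
(f^*)^{-j}WL^jc-(f^*)^{-j-1}WL^{j+1}c=d\,(f^*)^{-j-1}h_3L^jc\;.
\]
Both $(f^*)^{-j}WL^jc$ and $(f^*)^{-j-1}h_3L^jc$ have $C^k$-norm $O(2^{-j})$. Summing over $j\ge0$, we see that $Wc$ is the differential of a form of class $C^k$. Since $\alpha=WI\alpha-dh_1\alpha$, the lemma follows.
\end{proof}

\begin{proofof} {\bf \ref{structure}}
By \ref{spectral} a) the generalized $\lambda$-eigenspace of $L$ on $H^p(E^\bullet)$ is $H^p(E^\bullet_\lambda)$. On cohomology, proposition \ref{homotopy} gives
\[
W\circ(If^*)=f^*\;,\qquad(If^*)\circ W=L\;.
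\]
So $W$ and $If^*$ intertwine $L$ and $f^*$. On the generalized eigenspaces for $\lambda\neq0$ both of their composites are invertible. Hence $W$ induces an isomorphism
\begin{equation}\label{iso}
H^p(E^\bullet_\lambda)\cong H^p_\lambda\;,
\end{equation}
and a) follows from \ref{spectral} b).

Define $\Pi_\lambda=WP_\lambda I:H^p_\Fh(X)\to H^p_\lambda$. It is continuous for the usual topology on the finite dimensional target. On cohomology we have $WI=1$ and $If^*=If^*WI=LI$. It follows that $\Pi_\lambda$ is the identity on $H^p_\lambda$ and vanishes on $H^p_\mu$ for $\mu\ne\lambda$. Thus
\[
\Pi=(\Pi_\lambda):H^p_\Fh(X)\longrightarrow\prod_\lambda H^p_\lambda
\]
is continuous and has dense image.

We show that $\Pi$ is injective. Let $\alpha$ be smooth and closed with $\Pi[\alpha]=0$. Then every $WP^\epsilon I\alpha$ is the differential of a smooth form. For $p=0$ lemma \ref{key} gives $\alpha=0$. For $p>0$ it gives primitives of $\alpha$ of any finite regularity, which we combine by the Mittag-Leffler procedure. We may assume that $m(k)$ is increasing. For $j\ge1$ choose a primitive $\beta_j$ of class $C^{m(j+1)}$. By the lemma, the closed form $\beta_{j+1}-\beta_j$ is the sum of a smooth closed form and the differential of a $C^{j+1}$-form. Approximating this $C^{j+1}$-form by a smooth one, we find a smooth closed form $\gamma_j$ with
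\[
\|\beta_{j+1}-\beta_j-\gamma_j\|_j\le2^{-j}\;.
\]
Put $\beta=\beta_1+\sum_{j\ge1}(\beta_{j+1}-\beta_j-\gamma_j)$. For every $k$ we have
\[
\beta=\beta_k-\sum_{j<k}\gamma_j+\sum_{j\ge k}(\beta_{j+1}-\beta_j-\gamma_j)\;,
\]
and the last series converges in $C^k$. So $\beta$ is smooth and $d\beta=\alpha$.

Since $\Pi$ is continuous and injective, $H^p_\Fh(X)$ is Hausdorff and hence a Fr\'echet space. Its topology is defined by the quotient seminorms $\|\cdot\|_k$. For smooth closed $\alpha$, lemma \ref{key} shows that $\alpha-WP^{\epsilon_{k+1}}I\alpha$ is a $C^k$-limit of smooth exact forms. In other words,
\begin{equation}\label{semi}
\Big\|u-\sum_{|\lambda|>\epsilon_{k+1}}\Pi_\lambda u\Big\|_k=0\qquad\mbox{for all }u\in H^p_\Fh(X)\;.
\end{equation}
So each of these seminorms is continuous for the product topology, and $\Pi$ is a topological embedding. Its image is complete and dense, which proves b). Assertion c) follows from (\ref{semi}) and a).
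\end{proofof}

\begin{cor}
For a hyperbolic automorphism of a nilmanifold $X=\Gamma\backslash G$ with unstable Lie algebra $\mathfrak{g}^u$, the unreduced cohomology is
\[
H^\bullet_{\Fh^u}(X)\cong H^\bullet(\mathfrak{g}^u,\C)\;.
\]
\end{cor}

\begin{proof}
For the reduced cohomology this is \cite{DD} Corollary 3.9. Now apply \ref{structure} b).
\end{proof}

For tori this was known from small divisor estimates, see \cite{M} \S\,8.

\begin{cor}
If the weak unstable foliation of an Anosov flow $\phi_t$ on a closed manifold is smooth, then it is transversally analytic, and its leafwise cohomology is Hausdorff and finite dimensional.
\end{cor}

\begin{proof}
The map $\phi_1$ is transversally contracting for this foliation. The flow is tangent to the leaves, so $\phi_1^*$ is the identity on cohomology by Cartan's formula. Hence the cohomology equals $H^\bullet_1$. Now use theorems \ref{analytic} and \ref{structure}.
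\end{proof}

\begin{remarknn}
By theorem \ref{structure}, the space $H^p_\Fh(X)$ is either finite dimensional or isomorphic to $\C^\N$. The conjecture of \cite{DD} is therefore equivalent to the existence of a continuous norm on the cohomology groups in question. If $\Fh$ is Riemannian, the leafwise Hodge theorem of \cite{AK} identifies the reduced cohomology with the smooth leafwise harmonic forms and provides such a norm. We do not know whether one exists in general.
\end{remarknn}

\section{The dynamical Lefschetz trace formula}

In view of theorem \ref{structure} we define
\[
\Tr(f^*\tei H^p_\Fh(X)):=\sum_\lambda\lambda\dim H^p_\lambda\;.
\]
The series converges absolutely by \ref{structure} a). By \ref{structure} b) its sum is the limit, as $\epsilon\to0$, of the ordinary traces of $f^*$ on the finite dimensional quotients $\prod_{|\lambda|>\epsilon}H^p_\lambda$ of $H^p_\Fh(X)$. The definition involves only the linear map $f^*$. It gives the usual trace when the cohomology is finite dimensional.

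\begin{theorem}\label{trace}
Let $f$ be a transversally contracting diffeomorphism of $(X,\Fh)$ with $\det(1-T_xf)\neq0$ at all fixed points. Then
\[
\sum_p(-1)^p\,\Tr(f^*\tei H^p_\Fh(X))=\sum_{f(x)=x}\frac{\sgn\det(1-T_xf\tei T_x\Fh)}{\det(1-T_xf\tei N_x)}\;.
\]
\end{theorem}

\begin{proof}
Carry out the construction of \S\,4 with $\delta$ so small that lemma \ref{index} applies. The finite dimensional complex $E^\bullet_\lambda$ has the same Euler characteristic as its cohomology. Using (\ref{iso}) and \ref{spectral} b), c) we get
\begin{align*}
\sum_p(-1)^p\,\Tr(f^*\tei H^p_\Fh(X))&=\sum_\lambda\lambda\sum_p(-1)^p\dim E^p_\lambda\\
&=\sum_{w_{\sigma\sigma}\neq0}\frac{(-1)^{\dim\sigma}w_{\sigma\sigma}}{\det(1-Df_{\sigma\sigma}(\xi_\sigma))}\;.
\end{align*}
Every $\sigma$ in the last sum lies within distance $C\delta$ of a fixed point $x$. Then $\kappa_\sigma(x)$ is fixed by $f_{\sigma\sigma}$, so it equals $\xi_\sigma$. Moreover $Df_{\sigma\sigma}(\xi_\sigma)$ is conjugate to the map induced by $T_xf$ on $N_x$. By lemma \ref{index} the sum is therefore
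\[
\sum_{f(x)=x}\frac{\sgn\det(1-T_xf)}{\det(1-T_xf\tei N_x)}\;.
\]
The denominators are positive because $T_xf$ contracts $N_x$. Hence $\det(1-T_xf)$ and $\det(1-T_xf\tei T_x\Fh)$ have the same sign.
\end{proof}

\begin{cor}
Formula (\ref{e1}) holds for every Anosov diffeomorphism $f$ with a smooth unstable foliation. More generally, let $\ell_j$ denote the right hand side of (\ref{e1}) for $f^j$. Then for all $j\ge1$,
\[
\ell_j=\sum_p(-1)^p\sum_\lambda\lambda^j\dim H^p_\lambda\;.
\]
Consequently we have
\[
\exp\Big(\sum_{j\ge1}\ell_j\frac{z^j}{j}\Big)=\prod_p\Delta_p(z)^{(-1)^{p+1}}\;,\qquad\Delta_p(z)=\prod_\lambda(1-\lambda z)^{\dim H^p_\lambda}\;,
\]
where the $\Delta_p$ are entire functions of order zero.
\end{cor}

\begin{proof}
The fixed points of $f^j$ are non-degenerate, and at each of them $T_x\Fh^u=T^u_x$ and $N_x\cong T^s_x$. By \ref{structure} b), the generalized $\mu$-eigenspace of $(f^j)^*$ is the sum of the $H^p_\lambda$ with $\lambda^j=\mu$. So the first assertions follow from theorem \ref{trace} applied to $f^j$. The product formula follows by expanding the logarithm for small $z$. The statement about the order follows from \ref{structure} a).
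\end{proof}

\end{document}
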